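\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\df}{def}

\title{The price of universality in random graphs,\\ digraphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is universal for a family if it contains all members of the family at once. We show that a random graph can need many more edges to be universal than to contain any given member. For families of bounded-degree $k$-uniform hypergraphs, the ratio of the two thresholds can be $(\log n)^{k-1-\ep}$, and it is always $O((\log n)^{k+7})$. In particular, the Kahn--Kalai bound does not extend to universality when $k\ge3$. For $k=2$ the gap already occurs for the orientations of a single graph, so McDiarmid's coupling has no universal version. Our upper bound also holds for rainbow copies in randomly colored digraphs, with no spare colors.
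\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G^k(n,p)$ be the binomial random $k$-uniform hypergraph ($k$-graph) on $n$ vertices, and write $G(n,p)$ when $k=2$. The \emph{threshold} $p_c(H)$ of a $k$-graph $H$ with at most $n$ vertices is the value of $p$ at which $G^k(n,p)$ contains $H$ with probability $1/2$. These thresholds are now well understood. Park and Pham~\cite{PP}, proving a conjecture of Kahn and Kalai~\cite{KK}, showed that $p_c(H)$ exceeds a first moment lower bound, the expectation threshold, by a factor of only $O(\log n)$.

For a family $\cH$, the \emph{universality threshold} $p_c(\cH)$ is the value of $p$ at which $G^k(n,p)$ contains all members of $\cH$ simultaneously with probability $1/2$. We call
\[ \frac{p_c(\cH)}{\max_{H\in\cH}p_c(H)} \]
the \emph{price of universality} of $\cH$. A union bound says little about it. Natural families are at least exponentially large, whereas a given vertex of $G(n,p)$ is isolated with probability about $\ee^{-pn}$. This paper asks how large the price can be.

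\subsection{Universality in random graphs}

For several important families the price is bounded. Montgomery~\cite{MontTrees} proved this for spanning trees of bounded degree (see also~\cite{CLZ}). Ferber, Kronenberg, and Luh~\cite{FKL} proved it for the family of all graphs of maximum degree two, and stated the corresponding conjecture for each larger maximum degree. A general result was obtained very recently. Let $m_1(H)$ be the maximum of $e(F)/(v(F)-1)$ over all $F\subseteq H$ with $v(F)\ge2$.

\begin{thm}[Campos, Morris, Morris, Riordan~\cite{CMMR}; Ortega~\cite{Ortega}]\label{thm:CMMR}
Fix $\Delta\ge\lambda\ge1$ and $\ep>0$. If $p\ge n^{-1/\lambda+\ep}$, then with high probability $G(n,p)$ contains every $n$-vertex graph $H$ with maximum degree at most $\Delta$ and $m_1(H)\le\lambda$.
\end{thm}

As reported in~\cite{Ortega}, Han and Zhan have a stronger result, which in particular replaces $n^\ep$ by $O(\log n)$. These theorems suggest that the price might always be bounded, or at least that the Kahn--Kalai bound might hold for whole families. Our first result shows that both statements are false in general. We know of no earlier family with unbounded price.

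\begin{thm}\label{thm:gap}
For every $k\ge2$ and $\ep>0$ there exists $\Delta$ such that, for all large $n$, there are $p=p(n)$ and a family $\cH$ of $n$-vertex $k$-graphs of maximum degree at most $\Delta$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $H\in\cH$ is contained in $G^k(n,p)$ with probability $1-o(1)$, uniformly in $H$.
\item With high probability, some $H\in\cH$ is not contained in $G^k\big(n,p(\log n)^{k-1-\ep}\big)$.
\end{enumerate}
\end{thm}

Expectation thresholds are lower bounds on thresholds. So for $k\ge3$, the universality threshold can exceed the expectation threshold of every member by far more than a logarithm.

\subsection{Orientations and colors}

A \emph{$k$-digraph} has ordered $k$-tuples of distinct vertices as its edges. In the random $k$-digraph $D^k(n,p)$, each such tuple is present independently with probability $p$; we write $D(n,p)$ when $k=2$. McDiarmid's coupling~\cite{McD} shows that any given orientation of a graph $H$ is at least as likely to appear in $D(n,p)$ as $H$ is to appear in $G(n,p)$. For Hamilton cycles, Montgomery~\cite{MontCycles} showed that all orientations appear together at no extra cost. Araujo, Balogh, Krueger, Piga, and Treglown~\cite{ABKPT} proved an analogue for randomly perturbed digraphs, which has the following rainbow form.

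\begin{thm}[Krueger, Staudinger~\cite{KS}]\label{thm:KS}
Given $\alpha>0$, let $C$ be sufficiently large. Add $D(n,C/n)$ to any $n$-vertex digraph of minimum semi-degree at least $\alpha n$, and color the edges uniformly at random with $n$ colors. With high probability, every oriented cycle on at most $n$ vertices has a rainbow copy.
\end{thm}

Krueger and Staudinger point out that Theorem~\ref{thm:KS} cannot be reached by coupling and a union bound. We show that no general principle can turn McDiarmid's coupling into a universal statement at bounded cost, even without colors.

\begin{thm}\label{thm:orient}
For every $\ep>0$ there exists $\Delta$ such that, for all large $n$, there are $p=p(n)$ and an $n$-vertex graph $H$ of maximum degree at most $\Delta$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item With high probability $G(n,p)$ contains $H$. Hence any given orientation of $H$ is contained in $D(n,p)$ with high probability.
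\item With high probability, some orientation of $H$ is not contained in $D\big(n,p(\log n)^{1-\ep}\big)$.
\end{enumerate}
\end{thm}

Our last theorem says that a polylogarithmic cost always suffices, and that it pays for orientations and colors as well. Call a $k$-graph or $k$-digraph $H$ \emph{$q$-sparse} if
\[ n^{v(F)}q^{e(F)}\ge\aut(F)\qquad\text{for every } F\subseteq H. \]
If $H$ appears with probability at least $1/2$ at density $p$, then $H$ is $2p$-sparse by Markov's inequality.

\begin{thm}\label{thm:upper}
Fix $k\ge2$. Let $1\le\Delta\le\sqrt n$, let $n/k\le r\le\Delta n$, and let
\[ 0<\Delta^{16}(\log n)^{k+7}q\le p\le1 .\]
Color the edges of $D^k(n,p)$ independently and uniformly from $[r]$. With high probability, there is a rainbow copy of every $q$-sparse $k$-digraph with at most $n$ vertices, at most $r$ edges, and maximum degree at most $\Delta$, simultaneously. The same holds for $k$-graphs in $G^k(n,p)$.
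\end{thm}

The copies may use every vertex and every color. Taking $r=\Delta n$ and $q=2\max_H p_c(H)$, and combining this with Theorem~\ref{thm:gap}, we determine the exponent of the price up to an absolute additive constant.

\begin{cor}\label{cor:price}
Fix $k\ge2$ and $\ep>0$, and then a sufficiently large $\Delta$. For large $n$, the greatest price of universality of a family of $k$-graphs of maximum degree at most $\Delta$ lies between $(\log n)^{k-1-\ep}$ and $2\Delta^{16}(\log n)^{k+7}$.
\end{cor}

The proof of Theorem~\ref{thm:upper} builds on the strategy of~\cite{CMMR}. As there, we show that a family of embeddings has no cheap cover, by placing an already embedded part of $H$ on the heavy vertices of a supposed cover and then using the local lemma. We then apply Ortega's extension~\cite{Ortega} of a theorem of Campos and Cheng~\cite{CC}. In~\cite{CMMR} the heavy vertices are dealt with by separate gadgets of bounded size. The new ingredient here is a random hierarchy of nested parts of $H$, in which each part deals with the heavy vertices of the next larger one. Nested sets play a related role in iterative absorption~\cite{GKLO}.

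\paragraph{Remark.}
A $k$-digraph $F$ with at most $n$ vertices, $c$ components, and maximum degree at most $\Delta$ has $\aut(F)\le n^c\Delta^{e(F)}$. So a $k$-digraph $H$ of maximum degree at most $\Delta$ with $m_1(H)\le\lambda$ is $\Delta n^{-1/\lambda}$-sparse, and Theorem~\ref{thm:upper} contains a rainbow, directed, hypergraph form of Theorem~\ref{thm:CMMR}. For uncolored graphs with $m_1(H)\le\lambda$, the bound of Han and Zhan is better than ours. We expect $k-1$ to be the true exponent in Corollary~\ref{cor:price}, and we expect the factor $\Delta^{16}$ to be unnecessary, but we prove neither.

\paragraph{Organization.}
Section~\ref{sec:sketch} outlines the arguments, and Section~\ref{sec:prelim} collects our tools. We construct the examples in Section~\ref{sec:tiles} and prove Theorems~\ref{thm:gap} and~\ref{thm:orient} in Section~\ref{sec:lower}. The hierarchy is built in Section~\ref{sec:hier} and used in Sections~\ref{sec:extend} and~\ref{sec:upper} to prove Theorem~\ref{thm:upper}.

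\subsection{Notation}

Logarithms are natural, $L=\log n$, and $n$ is always sufficiently large. The degree of a vertex is the number of edges containing it. We identify a set of edges with the hypergraph it spans, which has no isolated vertices. An \emph{embedding} is an injective map on vertices which sends edges to edges, and $\emb(J,H)$ is the number of embeddings of $J$ into $H$. For a finite set $X$, the random subset $X_p$ contains each element independently with probability $p$.

We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$. We often use the bound $N(N-1)\cdots(N-j+1)\ge(N/\ee)^j$ for $j\le N$. We also use the fact that, when the maximum degree is at most $\Delta$, a given vertex lies in at most $(3k\Delta)^j$ connected sets of $j$ edges. This is the usual bound on the number of subtrees, applied in the line graph.

\section{Proof sketch}\label{sec:sketch}

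The members of our family $\cH$ are disjoint unions of distinct small hypergraphs, which we call tiles. A tile has $h\approx L/((k-1)\log L)$ edges, which is just enough for there to be more than $n$ tiles. All tiles have about the same expected number of copies.

Since $H\in\cH$ uses each tile only once, it appears as soon as each tile has $n^\gamma$ expected copies, for a small $\gamma>0$. At that point a vertex $x$ lies in copies of only a tiny proportion of the tiles, but $H$ has enough different tiles to cover it. The situation changes if $H$ is chosen after the random hypergraph is seen. We can then select only tiles that have no copy through $x$, and this remains possible until each tile has nearly $n$ copies. The two densities differ by a factor of about $n^{1/h}\approx L^{k-1}$. For Theorem~\ref{thm:orient}, we fix the tiles and select their orientations instead.

For the upper bound we regard colors as extra vertices. Given $H$, we construct nested parts $R_0\supseteq R_1\supseteq\cdots$ of rapidly decreasing size, where $R_0$ is everything. We embed them from the smallest to the largest, using a new layer of random edges each time. The step for $R_i$ depends only on $R_i$, so its union bound is over few objects when $R_i$ is small.

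The induction hypothesis is that $R_i$ can be embedded so that any prescribed small set of host vertices is occupied by vertices whose edges all lie inside $R_i$. Those host vertices then play no further role. This lets the smaller part remove every local obstruction to embedding the larger one. After that, the failure probability is small enough for the union bound. The factor of roughly $L^k$ enters when we count isomorphism types with at most $L$ edges, which is the same count that drives the lower bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Covers}

Let $\cF$ be a family of nonempty subsets of a finite set $X$. A \emph{cover} of $\cF$ is a family $\cG$ of nonempty sets such that every member of $\cF$ contains a member of $\cG$. Let $\tau_\pi(\cF)$ be the minimum of $\sum_{G\in\cG}\pi^{|G|}$ over all covers. The following is~\cite[Theorem 1.1]{Ortega}, with the trivial bound $|X|$ on the sizes of the members of $\cF$. It is used only for Theorem~\ref{thm:upper}.

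\begin{thm}[Ortega]\label{thm:ortega}
Let $|X|\ge3$, let $\kappa=2^{10}(\log|X|)^2$, and let $0<\kappa\pi\le1/2$. Then $X_{\kappa\pi}$ contains no member of $\cF$ with probability at most $\exp(-\kappa\tau_\pi(\cF)/4)$.
\end{thm}

An edge receives only one color, so colored edges do not appear independently. The next lemma deals with this by McDiarmid's argument~\cite{McD}, which was used for colors in~\cite{FK}.

\begin{lemma}\label{lem:slots}
Let $X$ be partitioned into \emph{slots}, and suppose that every member of $\cF$ meets every slot at most once. Let $Y$ be a random set which, independently for each slot, contains at most one element of the slot, each element having probability $p$. Then $Y$ is at least as likely as $X_p$ to contain a member of $\cF$.
\end{lemma}

\begin{proof}
Change the distribution of $X_p$ into that of $Y$ one slot at a time. Condition on the other slots, and suppose that they contain no member of $\cF$. Let $Z$ be the set of elements of the current slot which would complete a member. A member appears exactly when an element of $Z$ is chosen. This has probability at most $p|Z|$ before the change and exactly $p|Z|$ after it.
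\end{proof}

\subsection{Random injections}

Let $U_1,\dots,U_a$ be disjoint finite sets, and let $\Omega_1,\dots,\Omega_a$ be disjoint finite sets with $|\Omega_l|\ge|U_l|$. Let $\sigma$ be the union of independent uniform injections $U_l\to\Omega_l$. A \emph{pattern} $\psi$ is the restriction of a possible value of $\sigma$ to a nonempty set, whose size we denote by $|\psi|$. Its \emph{weight} is $\ee^{|\psi|}\PP(\sigma\text{ extends }\psi)$. Given a finite list of patterns, the \emph{load} of a point is the total weight of the listed patterns having that point in their domain or image. We need the following form of the local lemma of Lu and Sz\'ekely~\cite{LS}.

\begin{lemma}\label{lem:LLL}
If all loads are at most $1/4$, then with positive probability $\sigma$ extends no listed pattern.
\end{lemma}

\begin{proof}
Call two patterns adjacent if their domains meet or their images meet. Fix $\psi$, and let $\mathcal A$ be the event that $\sigma$ avoids some given patterns, none of them adjacent to $\psi$. Let $\psi'$ be any pattern with the same domain as $\psi$. Choose a permutation $\phi$ which preserves each $\Omega_l$, satisfies $\phi\circ\psi=\psi'$, and fixes every point outside the two images.

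Suppose that $\sigma\in\mathcal A$ extends $\psi$. Outside the domain of $\psi$, every value changed by $\phi$ is moved into the image of $\psi$, so $\phi\circ\sigma\in\mathcal A$. Thus $\PP(\mathcal A\mid\sigma\text{ extends }\psi)\le\PP(\mathcal A\mid\sigma\text{ extends }\psi')$. Averaging over $\psi'$ shows that adjacency is a negative dependency graph.

Write $x_\psi\le1/4$ for the weight of $\psi$. The listed patterns adjacent to $\psi$ have total weight at most $|\psi|/2$. Hence
\[ x_\psi\prod_{\chi\text{ adjacent to }\psi}(1-x_\chi)\ge x_\psi\ee^{-|\psi|}=\PP(\sigma\text{ extends }\psi), \]
and the lopsided local lemma~\cite{ES} applies.
\end{proof}

\subsection{Fragmentation}

To prove Theorem~\ref{thm:gap}(i) we must avoid losing a logarithm. We use the minimal fragments of Park and Pham~\cite{PP} with a bounded number of rounds, an idea from~\cite{KNP,Spiro}.

\begin{lemma}\label{lem:frag}
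Let $a_0>\dots>a_M>0$ with $a_M<1$, and let $0<p\le1/M$. Let $\cS$ be a nonempty family of subsets of $X$, each of size at most $a_0$, and let $\mu(T)$ be the proportion of its members that contain $T$. Suppose that
\[ \sum_{T\subseteq A,\ |T|>a_{i+1}}p^{-|T|}\mu(T)\le\xi \]
whenever $i<M$ and $A$ is a subset of a member of $\cS$ with $|A|\le a_i$. Then $X_{Mp}$ contains a member of $\cS$ with probability at least $1-M\xi$.
\end{lemma}

\begin{proof}
Put $\cS_0=\cS$. Given $\cS_i$, take a new copy $W$ of $X_p$. For $A\in\cS_i$, let $T(A)\subseteq A$ be a smallest set of the form $A'\setminus W$ with $A'\in\cS_i$ and $A'\subseteq A\cup W$. Put $T(A)$ into $\cS_{i+1}$ if $|T(A)|\le a_{i+1}$, and into $\cU_{i+1}$ otherwise.

For each $Z\subseteq X$ containing a member of $\cS_i$, fix such a member $\chi(Z)$. If $T\in\cU_{i+1}$, then $T\subseteq\chi(W\cup T)$ by minimality. Also $\PP(W=Z\setminus T)\le p^{-|T|}\PP(W=Z)$ for $T\subseteq Z$. Therefore
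\[ \EE\sum_{T\in\cU_{i+1}}\mu(T)\le\sum_Z\PP(W=Z)\sum_{T\subseteq\chi(Z),\ |T|>a_{i+1}}p^{-|T|}\mu(T)\le\xi .\]
By Markov's inequality, with probability at least $1-M\xi$ some member of $\cS$ contains no member of any $\cU_i$. It then contains a member of $\cS_M$, which must be the empty set. By construction, this means that the union of the $M$ random sets contains a member of $\cS$.
\end{proof}

\section{Tiles}\label{sec:tiles}

In this section and the next, fix $k\ge2$ and $0<\ep<1$. Put $\gamma=\ep/(4k)$, and fix an integer $d$ with $1/d\ll\gamma,1/k$. Define
\[ d_j=\min\Big\{d,\binom{j-1}{k-1}\Big\},\qquad s=\sum_{j\ge1}\Big(1-\frac{d_j}{d}\Big),\qquad \Delta=2d(d+k). \]
We have $d_j=d$ for $j\ge d+k$, so $s$ is finite. Since $s\to\infty$ as $d\to\infty$, we may assume that $1/s\ll\gamma$. Let
\[ w=\Big\lceil\frac{(1+\gamma)L}{(k-1)d\log L}\Big\rceil,\qquad h=d(w-s). \]
Then $w^{(k-1)dw}=n^{1+\gamma+o(1)}$, and $C^w=n^{o(1)}$ for every constant $C$.

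\begin{definition}[Tile]
A \emph{tile} is a $k$-graph on $[w]$ or $[w+1]$, of maximum degree at most $\Delta$, in which each vertex $j$ is the largest vertex of exactly $d_j$ edges.
\end{definition}

A tile has $h$ or $h+d$ edges. Tiles are labeled, so distinct tiles may be isomorphic.

\begin{lemma}\label{lem:many}
There are at least $2n$ tiles of each of the two orders.
\end{lemma}

\begin{proof}
Add the vertices in order. For $j\le2(d+k)$, choose the edges ending at $j$ arbitrarily; this creates at most $\Delta$ edges. For larger $j$, at least half of the earlier vertices have degree less than $2kd$. Join $j$ to $d$ distinct $(k-1)$-sets of such vertices. This keeps all degrees at most $\Delta$, and it can be done in $\Omega_{k,d}(j^{(k-1)d})$ ways. The product over $j$ is at least $n^{1+\gamma-o(1)}$.
\end{proof}

Define $p(\beta)$ by $n^wp(\beta)^h=n^\beta$, and put $p_1=p(\gamma)$ and $p_2=p(1-\gamma)$. Then
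\begin{equation}\label{eq:ratio}
p_2/p_1=n^{(1-2\gamma)/h}\ge L^{(k-1)(1-3\gamma)-o(1)}\ge L^{k-1-3\ep/4}.
\end{equation}
For a nonempty set $J$ of edges of a tile, let $\df(J)=v(J)-e(J)/d$. Since $w=h/d+s$,
\begin{equation}\label{eq:count}
n^{v(J)}p(\beta)^{e(J)}=n^{\df(J)-(s-\beta)e(J)/h}.
\end{equation}
In particular, every whole tile $F$ satisfies
\begin{equation}\label{eq:tile}
n^{v(F)}p_2^{e(F)}=n^{1-\gamma+o(1)}.
\end{equation}
Call $J$ \emph{scarce} if $n^{v(J)}p_1^{e(J)}<n^{5/4}$. The next lemma says that a scarce set is nearly a whole tile.

\begin{lemma}\label{lem:scarce}
Let $J$ be a scarce set of edges of a tile $F$. Then $J$ omits at most $3h/s$ edges of $F$, has at most $s+1$ components, and satisfies $n^{v(J)}p_1^{e(J)}\ge n^{\gamma-o(1)}$.
\end{lemma}

\begin{proof}
For any nonempty $J'\subseteq F$, the $j$th smallest vertex of $J'$ is the largest vertex of at most $d_j$ edges of $J'$. So $\df(J')\ge\sum_{j\le v(J')}(1-d_j/d)$. This is always at least $k-1/d\ge3/2$, and it equals $s$ when $v(J')\ge d+k$.

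If $v(J)<d+k$, then the exponent in~\eqref{eq:count} is at least $3/2-o(1)$, and $J$ is not scarce. Hence $\df(J)\ge s$. With $\theta=e(J)/h\le1+o(1)$, we obtain
\[ \gamma-o(1)\le s-(s-\gamma)\theta\le\df(J)-(s-\gamma)\theta<5/4 .\]
This proves the last claim. It also gives $\theta>1-2/s$, so $J$ omits at most $2h/s+d\le3h/s$ edges. Finally it gives $\df(J)<s+2$, and each component contributes at least $3/2$ to $\df(J)$.
\end{proof}

Write $n=n_1w+n_2(w+1)$ with nonnegative integers $n_1,n_2$. Let $\cH$ be the family of all disjoint unions of $n_1$ distinct tiles of order $w$ and $n_2$ distinct tiles of order $w+1$. Put $M=\lceil5/\gamma\rceil$.

\begin{lemma}[Containment Lemma]\label{lem:contain}
Each $H\in\cH$ is contained in $G^k(n,Mp_1)$ with probability $1-o(1)$, uniformly in $H$.
\end{lemma}

\begin{proof}
We first show that every nonempty connected set $J$ of edges of a tile satisfies
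\begin{equation}\label{eq:emb}
\emb(J,H)\le n^{-\gamma/2}\,n^{v(J)}p_1^{e(J)}.
\end{equation}
If $J$ is not scarce, this follows from $\emb(J,H)\le n(k!\Delta)^{e(J)}=n^{1+o(1)}$. Suppose that $J$ is scarce. The tiles of $H$ are distinct, so $\emb(J,H)$ is at most the number of pairs consisting of a tile and an embedding of $J$ into it. Choose the order of the tile, then the embedding, and then the remaining edges. By Lemma~\ref{lem:scarce}, the number of choices is at most
\[ 2(w+1)^{w+1}(w+1)^{3kh/s}\le n^{2/d+7/s}\le n^{\gamma/4}. \]
Together with the last claim of that lemma, this gives~\eqref{eq:emb}.

Let $\cS$ be the family of copies of $H$ on $[n]$, and let $T$ be a subset of one of them. If $T$ has $c$ components, then by~\eqref{eq:emb},
\[ \mu(T)=\frac{\emb(T,H)}{n(n-1)\cdots(n-v(T)+1)}\le\prod_{J\text{ a component of }T}\Big(\frac{\ee}{n}\Big)^{v(J)}\emb(J,H)\le p_1^{|T|}n^{-\gamma c/3}. \]

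Put $a_i=dn^{1-\gamma i/4}$, so that $e(H)\le a_0$ and $a_M<1$. Let $A$ be a set of at most $a_i$ edges in a copy of $H$. Each tile has at most $2h$ edges. If $T\subseteq A$ has more than $a_{i+1}$ edges and meets exactly $c$ tiles, then $c\ge a_{i+1}/(2h)$, and $T$ has at least $c$ components. For such $c$, the number of choices for $T$ is at most $(\ee a_i/c)^c4^{hc}$. Hence
\[ \sum_{T\subseteq A,\ |T|>a_{i+1}}p_1^{-|T|}\mu(T)\le\sum_{c\ge1}\big(2\ee h\,4^h\,n^{\gamma/4-\gamma/3}\big)^c=o(1). \]
Now apply Lemma~\ref{lem:frag}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:gap} and~\ref{thm:orient}}\label{sec:lower}

In both proofs we take $p=Mp_1$. Part (i) then follows from Lemma~\ref{lem:contain}, together with McDiarmid's coupling in the case of Theorem~\ref{thm:orient}. By~\eqref{eq:ratio} we have $pL^{k-1-\ep}\le p_2$, so it suffices to prove part (ii) at density $p_2$. Fix a vertex $x\in[n]$.

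\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By~\eqref{eq:tile}, a given tile has a copy through $x$ in $G^k(n,p_2)$ with probability at most $n^{-\gamma+o(1)}$. By Markov's inequality, with high probability at least half of the tiles of each order have no copy through $x$. By Lemma~\ref{lem:many}, some $H\in\cH$ consists entirely of such tiles. A copy of $H$ would have to cover $x$, so there is none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Let $k=2$ and take any $H\in\cH$. Let $D=D(n,p_2)$. We claim that, for each tile $F$, with probability $1-o(1/n)$ some orientation of $F$ has no copy through $x$ in $D$. Given the claim, with high probability we can orient every tile of $H$ in this way. The resulting orientation of $H$ has no copy in $D$.

Let $G$ be the underlying graph of $D$. Its edges are independent and have probability at most $2p_2$. Call an edge of $G$ \emph{double} if both of its directions lie in $D$. Since $p_2\le n^{-1/d}$, the probability that some copy of $F$ in $G$ has at least $3d$ double edges is at most
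\[ n^{v(F)}(4p_2)^{e(F)}p_2^{3d}\le n^{-2}. \]

Call an embedding of $F$ \emph{rooted} if its image contains $x$. Call a sequence $\varphi_1,\varphi_2,\dots$ of rooted embeddings \emph{fresh} if, for each $i$, the set $J_i$ of edges which $\varphi_i$ maps into $\bigcup_{l<i}\varphi_l(F)$ is empty or not scarce. Let $g=\lceil2/\gamma\rceil$. We estimate the expected number of fresh sequences of length $g$ in $G$.

Fix $\varphi_1,\dots,\varphi_{i-1}$ as maps into $K_n$, and sum the probability that the new edges of $\varphi_i$ are present over all choices of $\varphi_i$. By~\eqref{eq:tile}, the choices with $J_i=\emptyset$ contribute at most $n^{-\gamma+o(1)}$. The others contribute at most
\[ \sum_{J\text{ not scarce}}\big(g(w+1)\big)^{v(J)}n^{v(F)-v(J)}(2p_2)^{e(F)-e(J)}\le n^{2/d}\cdot\frac{n^{1-\gamma+o(1)}}{n^{5/4}}\le n^{-\gamma}, \]
where we used $p_2\ge p_1$. So the expectation is at most $n^{-\gamma g+o(1)}=o(1/n)$.

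We may therefore assume that $G$ has no fresh sequence of length $g$, and no copy of $F$ with $3d$ double edges. Let $K$ be the union of a maximal fresh sequence. It has at most $g(w+1)$ vertices and maximum degree at most $g\Delta$. By maximality, for every rooted embedding $\varphi$ of $F$ into $G$, the set $J$ of edges mapped into $K$ is scarce.

We now count the orientations of $F$ that have a copy through $x$. Each is determined by $J$, the restriction $\varphi|_J$, the directions of the edges of $J$ that are mapped to double edges, and the directions of the edges outside $J$. By Lemma~\ref{lem:scarce}, their number is at most
\[ \sum_{j\le3h/s}\binom{2h}{j}\cdot\big(g(w+1)\big)^{s+1}(g\Delta)^{w+1}\cdot2^{3d}\cdot2^{3h/s}. \]
The logarithm of this is $O\big(h(\log s)/s+h\log(g\Delta)/d\big)$, with an absolute implicit constant. Since $\Delta=O(d^2)$ and $1/d,1/s\ll\gamma$, it is less than $h/2$. But $F$ has at least $2^h$ orientations, which proves the claim.
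\end{proof}

\section{Hierarchies}\label{sec:hier}

We turn to Theorem~\ref{thm:upper}. From now on, $k,\Delta,r,q,p$ are as in that theorem, and implicit constants depend only on $k$. Let $1/n\ll1/C_2\ll1/C_1\ll1/k$, and put
\[ \delta=\frac1{C_1\Delta^3L},\qquad m_i=\frac{\delta^in}{k},\qquad q_1=C_1\Delta^2L^{k+1}q,\qquad q_2=C_2\Delta^{13}L^3q_1 .\]
Note that $q_1<1$. Let $t$ be the largest integer with $m_t\ge1$, so that $t\le L/\log L$.

Let $\cK$ be the family to be embedded. In the undirected case, order each edge of each member arbitrarily. This creates no new automorphisms, so the members remain $q$-sparse.

Fix a set $U$ of \emph{nodes} of two \emph{sorts}: $n$ vertices and $r$ color nodes. Regard each $H\in\cK$ as living on these $n$ vertices, and append a different color node to each of its edges. Thus an edge is now a $(k+1)$-tuple of nodes, and some nodes may be isolated. For a set $F$ of edges, let $U(F)$ be its set of nodes. We continue to write $v(F)$ for its number of vertices, so $|U(F)|=v(F)+|F|$. For the rest of this section, fix $H\in\cK$.

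\subsection{Levels}

Let $b(u)\in\{n,r\}$ be the number of nodes of the same sort as $u$. We will give each node a \emph{level} $\ell(u)\in\{0,\dots,t\}$. Put $c(u)=\delta^{\ell(u)}b(u)$, which is at least $m_t\ge1$. One should think of $c(u)$ as the number of positions available to $u$. For a set $F$ of edges and $S\subseteq U$, define
\[ \omega(F,S)=(q_1/r)^{|F|}\prod_{u\in S}c(u),\qquad \omega(F)=\omega(F,U(F))=n^{v(F)}q_1^{|F|}\prod_{u\in U(F)}\delta^{\ell(u)} .\]
Call a node \emph{lonely} if it shares no edge with another node of the same level.

\begin{lemma}[Level Lemma]\label{lem:levels}
The levels can be chosen so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item For $1\le i\le t$ and each sort, with $b$ nodes in all, at most $150\delta^ib$ nodes of that sort have level $i$, and at least $40\delta^ib$ of these are lonely.
\item $\sum_F(3k)^{|F|}/\omega(F)\le1$, where $F$ ranges over the nonempty connected sets of edges.
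\end{enumerate}
\end{lemma}

\begin{proof}
Choose the levels independently, with $\PP(\ell(u)=i)=100\delta^i$ for $1\le i\le t$. By Chebyshev's inequality, the number of nodes of a given sort and level $i$ lies outside $[50\delta^ib,150\delta^ib]$ with probability at most $1/(25m_i)$. By Markov's inequality, more than $10\delta^ib$ of them fail to be lonely with probability $O(\Delta\delta^i)$. Summing over levels and sorts, (a) fails with probability at most $1/4$.

For (b), first consider sets with $j\le L$ edges and $v$ vertices. Connectedness gives $v\le(k-1)j+1$. Fix an isomorphism type $F_0$, and take a maximal collection of vertex-disjoint copies of $F_0$ in $H$, say $a\ge1$ of them. Since $H$ is $q$-sparse,
\[ (n^vq^j)^a\ge a!\,\aut(F_0)^a,\qquad\text{and so}\qquad a\le\ee\,n^vq^j/\aut(F_0). \]
Every copy of $F_0$ meets this collection, so there are at most $av(3k\Delta)^j$ copies in all. The sum of $1/\aut(F_0)$ over all types with $v$ vertices and $j$ edges is at most $v^{kj}/(j!\,v!)$. Also $\EE\,\delta^{-\ell(u)}\le1+100t\le L$. Hence these sets have expected contribution to the sum in (b) at most
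\[ \Big(O(\Delta)\frac q{q_1}\Big)^jL^{v+j}\,\frac{v^{kj+1}}{j!\,v!}\le\Big(O(\Delta)\frac q{q_1}\Big)^jL^{v+j}\,v^{(k-1)j+1-v}\le\Big(O(\Delta)\frac q{q_1}\Big)^jL^{kj+1}, \]
where we used $v\le kj\le kL$. The sum of this over $v$ and $j$ is $O(1/C_1)$.

For larger sets we take square roots. We have $\EE\,\delta^{-\ell(u)/2}\le2$ and $n^{v(F)}q^{|F|}\ge1$, so
\[ \EE\sum_{|F|>L}\Big(\frac{(3k)^{|F|}}{\omega(F)}\Big)^{1/2}\le\sum_{j>L}n\Big(O(\Delta)\sqrt{q/q_1}\Big)^j=o(1). \]
With probability at least $3/4$, both this sum of square roots and the contribution of the small sets are at most $1/2$. In that case (b) holds.
\end{proof}

\subsection{Nested parts}

Fix levels as in Lemma~\ref{lem:levels}. An edge is \emph{inside} $R\subseteq U$ if all its nodes belong to $R$. A node is \emph{interior} to $R$ if it belongs to $R$ and all its edges are inside $R$.

\begin{lemma}[Hierarchy Lemma]\label{lem:hier}
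There are sets $U=R_0\supseteq R_1\supseteq\dots\supseteq R_{t+1}=\emptyset$ such that the following hold for $0\le i\le t$.
\begin{enumerate}[label=(H\arabic*)]
\item $|R_i|=O(\Delta^2Lm_i)$.
\item All nodes of $R_{i+1}$, and all nodes of level $i$, are interior to $R_i$.
\item If no edge of $F$ is inside $R_{i+1}$, then $\omega(F,U(F)\setminus R_{i+1})\ge1$.
\item If $F$ is nonempty and connected and $U(F)\cap R_{i+1}=\emptyset$, then $\omega(F)\ge m_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq U$, let $E(S)$ be the set of edges inside $S$, and put $f(S)=\log\omega(E(S),S)$. Lemma~\ref{lem:levels}(b), applied to each component of $E(S)$, gives $f(S)\ge|E(S)|$. Trivially $f(S)\le2L|S|$.

We define $R_i$ for $i=t,t-1,\dots,1$ in turn. Let $Q_i$ consist of
\begin{itemize}
\item the nodes of $R_{i+1}$, the nodes of level $i$, and all nodes sharing an edge with one of these;
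\item the nodes of all connected $F$ with $\omega(F)<m_i$.
\end{itemize}
By Lemma~\ref{lem:levels}(b) there are at most $m_i$ nodes of the second kind. Using (a) as well, $|Q_i|=O(\Delta|R_{i+1}|+\Delta^2m_i)$. Among the supersets of $Q_i$ that minimize $f$, let $R_i$ be a smallest one.

We have $|E(R_i)|\le f(R_i)\le f(Q_i)\le2L|Q_i|$. Every node of $R_i\setminus Q_i$ lies in an edge of $E(R_i)$, since otherwise deleting it would not increase $f$. So
\[ |R_i|=O(L|Q_i|)=O(\Delta L|R_{i+1}|+\Delta^2Lm_i). \]
As $\delta\Delta L\le1/C_1$, (H1) follows by downward induction. For $i=0$ it holds because $n+r=O(\Delta m_0)$.

Property (H2) holds by construction, and so does (H4) for $i<t$. For (H3) with $i<t$, use $q_1/r\le1$ and the minimality of $f(R_{i+1})$:
\[ \log\omega(F,U(F)\setminus R_{i+1})\ge f(R_{i+1}\cup U(F))-f(R_{i+1})\ge0 .\]
For $i=t$, both (H3) and (H4) follow from Lemma~\ref{lem:levels}(b), since $R_{t+1}=\emptyset$ and $m_{t+1}<1$.
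\end{proof}

\section{Extending an embedding}\label{sec:extend}

Fix levels and a hierarchy for every $H\in\cK$. Let $\Omega$ be the disjoint union of the host vertex set $[n]$ and the color set $[r]$, and call its elements \emph{targets}. A \emph{placement} of $R\subseteq U$ is an injection $R\to\Omega$ which sends vertices to vertices and color nodes to colors. Let $X$ be the set of tuples consisting of $k$ distinct host vertices followed by a color. A placement of $R$ maps each edge inside $R$ to an element of $X$. Put $\pi=q_2/r$.

\begin{definition}
A set $W\subseteq X$ is \emph{$i$-complete} if the following holds for every $H\in\cK$ and every $B\subseteq\Omega$ with $|B|\le m_i$. There is a placement of $R_i$ which maps all edges inside $R_i$ into $W$, and under which every target in $B$ is the image of a node interior to $R_i$.
\end{definition}

The empty set is $(t+1)$-complete. A $0$-complete set contains a rainbow copy of every $H\in\cK$.

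We must avoid host edges whose colors have already been revealed. Call a set $P$ of $k$-tuples of host vertices \emph{thin} if, for any specified entries in any $k-1$ positions, it has at most $\eta n$ tuples with those entries, where $\eta=1/(C_1\Delta)$.

Fix $0\le i\le t$, an $(i+1)$-complete set $W$, and a thin set $P$. Let $H\in\cK$, and let $B\subseteq\Omega$ with $|B|\le m_i$. Let $E_i$ be the set of edges which are inside $R_i$ but not inside $R_{i+1}$. Define $\cF(H,B)$ to be the family of the sets $\sigma(E_i)\subseteq X$, where $\sigma$ ranges over the placements of $R_i$ such that
\begin{itemize}
\item the edges inside $R_{i+1}$ are mapped into $W$;
\item every target in $B$ is the image of a node interior to $R_i$;
\item no edge of $E_i$ has its $k$-tuple of vertices mapped into $P$.
\end{itemize}

\begin{lemma}[Extension Lemma]\label{lem:extend}
Let $\cG$ be a family of nonempty subsets of $X$ with $\sum_{G\in\cG}\pi^{|G|}\le C_1\Delta^3m_i$. Then some member of $\cF(H,B)$ contains no member of $\cG$.
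\end{lemma}

\begin{proof}
Write $x\sim G$ if the target $x$ occurs in an element of $G$. Put
\[ \lambda(x)=\sum_{G\in\cG:\ x\sim G}(\pi/2)^{|G|},\qquad \Theta=(k+1)C_1\Delta^3/\delta .\]
Each $G$ involves at most $(k+1)|G|$ targets, so
\begin{equation}\label{eq:lambda}
\sum_x\lambda(x)\le\Theta m_{i+1}.
\end{equation}
Call $x$ \emph{heavy} if $\lambda(x)>\Theta$, and \emph{light} otherwise. There are at most $m_{i+1}$ heavy targets. Since $W$ is $(i+1)$-complete, there is a placement $\rho$ of $R_{i+1}$ which maps the edges inside $R_{i+1}$ into $W$ and occupies every heavy target by a node interior to $R_{i+1}$. Call the nodes of $R_i\setminus R_{i+1}$ \emph{free}.

\medskip\noindent\emph{The random extension.}
If $i=0$, let $A=B^*=\emptyset$. Suppose that $i\ge1$. For each sort, with $b$ nodes in all, choose $\lceil\delta^ib\rceil$ lonely nodes of level $i$ which lie outside $R_{i+1}$ and share no edge with a node of $R_{i+1}$. This is possible by Lemma~\ref{lem:levels}(a), since (H1) gives $(k\Delta+1)|R_{i+1}|=O(m_i/C_1)$. Let $A$ be the set of chosen nodes. As $|B|\le m_i\le\delta^ib$, there is a set $B^*$ with
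\[ B\setminus\rho(R_{i+1})\subseteq B^*\subseteq\Omega\setminus\rho(R_{i+1}) \]
which has as many elements of each sort as $A$ does.

Extend $\rho$ to a random placement $\sigma$ of $R_i$. Map $A$ onto $B^*$, and map the other free nodes into $\Omega\setminus(\rho(R_{i+1})\cup B^*)$, using an independent uniform injection for each sort in each case. The first two conditions in the definition of $\cF(H,B)$ always hold. For the second, use (H2) when $i\ge1$; when $i=0$, the map $\sigma$ is a bijection and every node is interior.

We have $R_{i+1}\cup A\subseteq R_1$ and
\begin{equation}\label{eq:R1}
\Delta|R_1|=O(n/C_1).
\end{equation}
So a free node $u\notin A$ has at least $b(u)/2\ge c(u)/2$ possible images, and a node $u\in A$ has at least $c(u)$. All of these images are light. We apply Lemma~\ref{lem:LLL} to two lists of patterns on the free nodes.

\medskip\noindent\emph{Patterns from $\cG$.}
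Let $G\in\cG$ and $j=|G|$. For every $F\subseteq E_i$ and every possible value of $\sigma|_{U(F)}$ which maps $F$ onto $G$, list the restriction of that value to the free nodes of $F$. This pattern has at most $(k+1)j$ nodes, so its weight is at most
\begin{equation}\label{eq:weight}
\prod_{u\in U(F)\setminus R_{i+1}}\frac{2\ee^2}{c(u)}\le\frac{(15^{k+1}q_1/r)^j}{\omega(F,U(F)\setminus R_{i+1})}.
\end{equation}
The denominator is a product over the components of $F$, and these correspond to the components of $G$.

Consider a component of $G$ with $j'$ elements. Once we know the preimage of one of its targets, there are at most $\Delta^{j'}$ choices for the preimages of the others, since edges are ordered tuples. If the component has a target in $\rho(R_{i+1})$, then one preimage is already known, and its factor in the denominator is at least $1$ by (H3). Otherwise there are at most $|R_i|$ choices for the first preimage, and its factor is at least $m_{i+1}$ by (H4).

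Put $\Gamma=1+|R_i|/m_{i+1}$. We have shown that the patterns belonging to $G$ have total weight at most $(15^{k+1}\Delta\Gamma q_1/r)^j$. Since $\Gamma=O(C_1\Delta^5L^2)$ and $\Theta=O(C_1^2\Delta^6L)$, the choice of $q_2$ makes this at most
\[ y(G):=(300k\Delta\Theta)^{-j}(\pi/2)^j .\]
So the first list puts load at most $\sum_{G:\,x\sim G}y(G)\le\lambda(x)/(100\Theta)\le1/100$ on a light target $x$.

Next fix a free node $u$, and split the patterns through $u$ according to the component of $F$ that contains $u$. Suppose first that this component has a node $u'\in R_{i+1}$. Then $u'$ lies in an edge of $E_i$, so it is not interior to $R_{i+1}$, and $\rho(u')$ is light. Also $u'$ is within distance $j$ of $u$, which leaves at most $(3k\Delta)^j$ choices for it. These patterns have total weight at most
\[ \sum_{j\ge1}(3k\Delta)^j\max_{x\text{ light}}\ \sum_{G:\ x\sim G,\ |G|=j}y(G)\le\sum_{j\ge1}\Theta(100\Theta)^{-j}\le\frac1{99}. \]
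Suppose instead that the component avoids $R_{i+1}$. If we specify $G$ and the image $x$ of $u$, then the factor $\Gamma$ for this component is replaced by $1/m_{i+1}$. By~\eqref{eq:lambda}, these patterns have total weight at most
\[ \frac1{m_{i+1}}\sum_x\sum_{G:\ x\sim G}y(G)\le\frac{\sum_x\lambda(x)}{100\Theta m_{i+1}}\le\frac1{100}. \]

\medskip\noindent\emph{Patterns from $P$.}
Call a free vertex outside $A$ \emph{ordinary}. Every edge $e\in E_i$ has a free vertex, since otherwise $\omega(\{e\},U(\{e\})\setminus R_{i+1})\le q_1<1$, contrary to (H3). If $e$ has a vertex in $A$, then all its other vertices are ordinary. So every $e\in E_i$ has an ordinary vertex.

For each $e\in E_i$, list all patterns on the free vertices of $e$ which send its vertex tuple into $P$. Each has at most $k$ nodes. Given the images of the other vertices of $e$, an ordinary vertex is uniformly distributed over at least $n/3$ targets. So the tuple lands in $P$ with conditional probability at most $3\eta$. The load of this list on a free node is therefore $O(\Delta\eta)=O(1/C_1)$.

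Its load on a target $x$ is at most
\[ \ee^k\sum_{u\text{ a free vertex}}\PP(\sigma(u)=x)\sum_{e\in E_i:\ u\in e}\PP\big(e\text{ is sent into }P\mid\sigma(u)=x\big). \]
The pairs $(u,e)$ in which $e$ has an ordinary vertex other than $u$ contribute $O(\Delta\eta)$, because $\sum_u\PP(\sigma(u)=x)\le1$. In any other pair, $u$ is the only ordinary vertex of $e$. Then $e$ meets $R_1$ and $\PP(\sigma(u)=x)\le2/n$. By~\eqref{eq:R1}, these pairs contribute $O(1/C_1)$.

\medskip
The two lists together put load at most $1/4$ on every point. By Lemma~\ref{lem:LLL}, some $\sigma$ avoids all the patterns. Then $\sigma(E_i)$ belongs to $\cF(H,B)$ and contains no member of $\cG$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Partition $X$ into slots, one for each potential host edge. In the directed case, a slot consists of the $r$ elements with a given $k$-tuple of vertices. In the undirected case, it consists of the $k!\,r$ elements with a given $k$-set of vertices. Let $\kappa=2^{10}(\log|X|)^2$, so that $L^2\le\kappa=O(L^2)$.

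We generate random sets $W_t,W_{t-1},\dots,W_0$ in this order. Independently for each slot not met by an earlier set, $W_i$ takes at most one element of the slot, each element having probability $\kappa\pi$. The union of these sets is a uniformly colored $D^k(n,p')$. In the undirected case it is a uniformly colored $G^k(n,p')$, once we forget the orders. Here
\[ p'\le(t+1)\,k!\,\kappa q_2=o(\Delta^{15}L^{k+7}q)=o(p/\Delta). \]
So it suffices to show that the union is $0$-complete with high probability.

Let $P_i$ be the set of vertex tuples whose slot is met by $W_{>i}:=W_{i+1}\cup\dots\cup W_t$. We have $p'=o(\eta)$ and $\eta n\ge\sqrt n/C_1$. By the Chernoff bound, with high probability every $P_i$ is thin.

Fix $0\le i\le t$, and condition on an outcome in which $W_{>i}$ is $(i+1)$-complete and $P_i$ is thin. Define the families $\cF(H,B)$ using $W=W_{>i}$ and $P=P_i$. If $W_i$ contains a member of each of them, then $W_i\cup W_{>i}$ is $i$-complete.

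Consider one such family $\cF$. If $E_i=\emptyset$, then Lemma~\ref{lem:extend} with $\cG=\emptyset$ gives $\emptyset\in\cF$, and there is nothing to prove. Otherwise that lemma gives $\tau_\pi(\cF)>C_1\Delta^3m_i$. Each member of $\cF$ uses only unused slots, and uses each at most once. By Lemma~\ref{lem:slots} and Theorem~\ref{thm:ortega}, the probability that $W_i$ contains no member of $\cF$ is at most
\[ \exp(-C_1\Delta^3L^2m_i/4). \]

The family $\cF(H,B)$ is determined by $B$, the sets $R_i$ and $R_{i+1}$, the set of nodes interior to $R_i$, and the edges inside $R_i$. It does not depend on the rest of $H$. By (H1), these data consist of $O(\Delta^3Lm_i)$ items, each with $n^{O(1)}$ possible values. So there are at most $\exp(O(\Delta^3L^2m_i))$ distinct families. Since $C_1$ is large and $m_i\ge1$, a union bound shows that $W_i\cup W_{>i}$ fails to be $i$-complete with conditional probability at most $\exp(-L^2)$.

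The empty set $W_{>t}$ is $(t+1)$-complete, and there are at most $L$ steps. Hence $W_0\cup\dots\cup W_t$ is $0$-complete with high probability.
\end{proof}

\end{document}
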